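\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Cb{\mathbf{C}}
\def\Rb{\mathbf{R}}
\def\Zb{\mathbf{Z}}
\def\Qb{\mathbf{Q}}
\def\Kb{\mathbf{K}}
\def\tb{\mathbf{t}}
\def\sbf{\mathbf{s}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\eps{\varepsilon}

\begin{document}

\title{Non-existence of deformed KP and Toda hierarchies\\
for weighted Hurwitz numbers and $\beta$-ensembles}
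\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hypergeometric $\tau$-functions that generate weighted Hurwitz numbers admit a deformation in which Schur functions become Jack functions and matrix models become $\beta$-ensembles. It is shown that the KP and 2D Toda hierarchies do not deform with them. For every nonconstant weight generating function and every $\beta\ne2$, the derivatives and lattice shifts of the generating function of double Hurwitz numbers are algebraically independent. The same holds for the Macdonald deformation. When only the length of the second ramification profile is recorded, and the weight has a nonzero linear term, a differential equation exists precisely if $\beta=2$, or if $\beta\in\{1,4\}$ and the weight is fractional linear. For generic $q$, the deformed generating function of quantum weighted single Hurwitz numbers satisfies none. It follows that the partition functions of $\beta$-ensembles obey a differential equation valid for all potentials and sizes if and only if $\beta=1$, $2$ or $4$.
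\end{abstract}

\section{Introduction}

The enumeration of branched covers of the sphere, begun by Hurwitz \cite{Hu}, is governed by integrable systems. Okounkov \cite{Ok} found that double Hurwitz numbers with simple branching are generated by a 2D Toda $\tau$-function of hypergeometric type \cite{OS}. Guay-Paquet, Harnad and Orlov \cite{GH,HO} extended this to covers weighted by an arbitrary generating function $G(z)$. Many of these $\tau$-functions are matrix integrals. For the \emph{quantum} weight
\be
H_q(z)=\prod_{i\ge0}(1-q^iz)^{-1},\qquad 0<|q|<1,
\ee
such a representation was obtained by Harnad and Runov \cite{HR}, by evaluating the $\tau$-function on the trace invariants of a finite matrix.

The theory has a one-parameter deformation. Following Goulden and Jackson \cite{GJ}, Chapuy and Do\l\k{e}ga \cite{CD} replaced Schur functions by Jack functions with parameter $1+b=2/\beta$. The resulting series counts generalized covers by surfaces that need not be orientable. The corresponding matrix models are the $\beta$-ensembles
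\be
Z_N(\tb)=\int_{\Rb^N}\prod_{i<j}|x_i-x_j|^\beta\prod_{i=1}^N e^{-V(x_i)+\sum_kt_kx_i^k}\,dx_i .
\label{ensemble}
\ee
The cut-and-join equations and the Virasoro and $W$-constraints all survive the deformation \cite{CD,BCD,CDO}. Nonlinear hierarchies, however, are known only at three values of $\beta$. At $\beta=2$ there are the KP and Toda hierarchies \cite{GMMMO,Ok}. At $\beta=1,4$ there are Pfaffian hierarchies for (\ref{ensemble}) \cite{AvM,vdL} and for a few Hurwitz problems \cite{BCD}. Some other integer values admit hyperpfaffian formulae \cite{Si}, and there are deformed bilinear identities relating several different functions \cite{BG}. Whether the deformed generating functions themselves satisfy some deformation of the KP or Toda equations is a long-standing question; see, e.g., \cite{Mo,CD,BCD}.

Here this question is answered. The main result (Theorem \ref{thm_double}) is that, for \emph{every} nonconstant $G$ and \emph{every} $\beta\ne2$, the series
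\be
\partial_\tb^\mu\,\partial_\sbf^\nu\,\tau(\tb,\sbf,\sigma),\qquad \mu,\nu\ \text{partitions},\quad\sigma\in\Cb,
\ee
are algebraically independent. Here $\tau$ is the deformed generating function of weighted double Hurwitz numbers and $\sigma$ is the lattice variable. Thus there is no algebraic differential-difference equation of any order or degree, whether bilinear or not. This includes the case $b=1$ of non-oriented covers.

Theorem \ref{thm_single} classifies the integrable cases when only the length of one of the two profiles is recorded. Corollary \ref{cor_quantum} treats the deformation of the $\tau$-function of \cite{HR}. Finally, Theorem \ref{thm_ensemble} shows that Dyson's values $\beta=1,2,4$ are exactly those for which (\ref{ensemble}) satisfies a universal differential equation. The reason turns out to be arithmetic:
\be
\beta\in\{1,2,4\}\quad\Longleftrightarrow\quad \beta\ \text{and}\ 4/\beta\ \text{are both positive integers}.
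\label{threefold}
\ee

Section \ref{sec_gen} introduces the generating functions, their duality $\beta\leftrightarrow4/\beta$, and the class of equations considered. In Section \ref{sec_trace} they are evaluated on trace invariants, and their semiclassical form is computed.

In Section \ref{sec_soliton} it is shown that any equation they satisfy is inherited by certain finite sums of multi-soliton type. When the exponent of the soliton interaction is not an integer, monodromy allows each coupling to be changed independently, and no equation survives this. The classification is deduced in Section \ref{sec_class}. Three technical lemmas are proved in Appendix \ref{app}.

\section{Generating functions for deformed Hurwitz numbers}
\label{sec_gen}

\subsection{Weight generating functions and Jack series}

A \emph{weight generating function} is a formal series $G(z)\in1+z\Cb[[z]]$. We fix a real number $\theta>0$ and put
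\be
\beta=2\theta,\qquad b=\theta^{-1}-1 .
\ee
The expansion parameter, called $\beta$ in \cite{HR}, is here a formal variable $\hbar$.

Let $P_\lambda,Q_\lambda$ be the dual bases of Jack functions with parameter $\alpha=1/\theta$ \cite[VI.10]{Mac}. For a symmetric function $f$, let $f[\tb]$ be its value at $p_k=kt_k/\theta$. The Cauchy identity then reads
\be
\sum_\lambda P_\lambda(y)\,Q_\lambda[\tb]=\prod_iw(y_i),\qquad w(x):=\exp\sum_{k\ge1}t_kx^k .
\label{cauchy}
\ee
The \emph{content} of a box $\square=(i,j)$ is $c(\square)=(j-1)-\theta(i-1)$.

\begin{definition}[Deformed generating functions]
For $\sigma\in\Cb$, let
\be
\tau^{(G,\theta)}(\tb,\sbf,\sigma):=\sum_\lambda r_\lambda(\sigma)\,P_\lambda[\sbf]\,Q_\lambda[\tb],
\qquad r_\lambda(\sigma):=\prod_{\square\in\lambda}G\big(\hbar(c(\square)+\sigma)\big).
\label{tau}
\ee
We use two specializations, both at $\sigma=0$. The first, $\tau_u^{(G,\theta)}(\tb)$, is obtained by setting $s_k=\theta u/k$ for all $k$, with $u$ an indeterminate. The second, $\tau_{\rm single}^{(G,\theta)}(\tb)$, is obtained by setting $\sbf=(1,0,0,\dots)$.
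\end{definition}

For $\theta=1$, (\ref{tau}) generates weighted double Hurwitz numbers. Up to a factor independent of $\tb$ and $\sbf$, it is then a 2D Toda $\tau$-function, and it satisfies the KP hierarchy in $\tb$ \cite{GH,OS}. For general $\theta$ it is, after a rescaling of the variables, the generating function of the $b$-weighted Hurwitz numbers of \cite{CD}.

In $\tau_u$, the second ramification profile is recorded only through its length. In $\tau_{\rm single}$ it is trivial. The two are related by the evaluation formula \cite[VI.10]{Mac}
\be
P_\lambda\big|_{p_1=p_2=\dots=u}=P_\lambda[(1,0,0,\dots)]\prod_{\square\in\lambda}(\theta u+c(\square)).
\label{eval}
\ee
Hence $\tau_u$ also generates single Hurwitz numbers, for the weight $G$ multiplied by an arbitrary linear factor.

Transposition of partitions exchanges $P_\lambda$ at $\theta$ with $Q_{\lambda'}$ at $1/\theta$ \cite[VI.10]{Mac}. This gives the \emph{duality}
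\be
\tau^{(G,\theta)}(\tb,\sbf,\sigma;\hbar)=\tau^{(G,1/\theta)}(-\tb/\theta,-\sbf/\theta,-\sigma/\theta;-\theta\hbar),
\label{duality}
\ee
under which $u$ becomes $-\theta u$.

\begin{definition}[Macdonald deformation]
\label{def_mac}
The \emph{Macdonald version} of (\ref{tau}) is given by the same formula, with Macdonald functions of parameters $\mathsf q=e^{\hbar}$, $\mathsf t=e^{\theta\hbar}$. In this case $f[\tb]$ is defined by $p_k=kt_k/\theta_k$, where
\be
\theta_k=\frac{1-\mathsf t^k}{1-\mathsf q^k}=\theta+O(\hbar).
\ee
\end{definition}

Since $e^{\hbar c(\square)}=\mathsf q^{j-1}\mathsf t^{1-i}$, the weight of a box is a function of its $(\mathsf q,\mathsf t)$-content; compare \cite{BBD}. Eq.~(\ref{cauchy}) is unchanged. By \cite[VI.4--5]{Mac}, the duality (\ref{duality}) holds up to multiplication of each $t_k$ and $s_k$ by a unit of $\Cb[[\hbar]]$.

\subsection{Finite equations}

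For a partition $\mu$, write $\partial_\tb^\mu=\prod_i\partial/\partial t_{\mu_i}$.

\begin{definition}[Finite equation]
A \emph{finite equation} for $\tau$ is a nontrivial polynomial relation among finitely many of the series $\partial_\tb^\mu\partial_\sbf^\nu\tau(\tb,\sbf,\sigma)$, $\sigma\in\Cb$. Its coefficients may be arbitrary formal series in $\hbar$, $\sbf$ and finitely many of the $t_k$.

For $\tau_u$ and $\tau_{\rm single}$, only the derivatives $\partial^\mu_\tb$ occur, and the coefficients lie in $\Cb[u][[\hbar,t_1,\dots,t_d]]$ for some $d$.
\end{definition}

Each Hirota equation of the KP and 2D Toda hierarchies is a finite equation. The generality allowed in the coefficients can be removed at once.

\begin{lemma}
\label{lem_wronskian}
If there is a finite equation, then there is one given by a homogeneous polynomial $\cP\neq0$ with constant complex coefficients.
\end{lemma}

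\begin{proof}
Let $F_1,\dots,F_L$ be the series that occur. Choose $d$ so that neither the coefficients nor the derivatives involve any $t_k$ with $k>d$, and take a relation of least degree with this property. By minimality, its gradient with respect to the $F_j$ is a nonzero vector. Differentiating the relation in $t_{d+1},\dots,t_{d+L}$ gives
\be
\det\left(\frac{\partial F_j}{\partial t_{d+i}}\right)_{1\le i,j\le L}=0 .
\label{wronskian}
\ee
The entries are $L^2$ formally distinct derivatives, so this equation is nontrivial.
\end{proof}

\section{The generating function evaluated on trace invariants}
\label{sec_trace}

Let $y=(y_1,\dots,y_n)$, and let $W_\sigma$ be the operator on symmetric polynomials in $y$ with $W_\sigma P_\lambda=r_\lambda(\sigma)P_\lambda$. Let $\sbf(y)$ be the sequence $s_k=\theta p_k(y)/k$, with $\theta_k$ in place of $\theta$ in the Macdonald case. By (\ref{cauchy}),
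\be
\partial_\tb^\mu\tau(\tb,\sbf(y),\sigma)=W_\sigma\Big(p_\mu(y)\prod_{i=1}^nw(y_i)\Big).
\label{trace}
\ee
Each coefficient in $y$ and $\hbar$ is a polynomial in $\tb$. We may therefore specialize $\tb$ so that $w$ is any polynomial with $w(0)=1$.

\subsection{Distinct eigenvalues}

Put
\be
\Delta(y)=\prod_{i<j}(y_i-y_j),\quad \delta(y)=\Delta(y)\prod_iy_i^{-\frac{n-1}2},\quad
\cD_i=y_i\frac{\partial}{\partial y_i},\quad \rho_i=\theta\Big(\frac{n+1}2-i\Big).
\ee
Let $\cR$ be the algebra generated by the functions $y_i/(y_i-y_j)$. Let $\cS$ be the algebra of formal series in $\hbar,\hbar\cD_1,\dots,\hbar\cD_n$ with coefficients in $\cR$. The following lemma is a form of the familiar fact that the Calogero--Sutherland and Ruijsenaars Hamiltonians are free up to order $\hbar^2$. It is proved in Appendix \ref{app}.

\begin{lemma}
\label{lem_free}
Let $F\in\Cb[[z_1,\dots,z_n]]$ be symmetric. In both the Jack and the Macdonald case, the operator $P_\lambda\mapsto F(\hbar(\lambda+\rho))P_\lambda$ is given by an element $L_F\in\cS$ with
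\be
\delta^\theta L_F\,\delta^{-\theta}\in F(\hbar\cD)+\hbar^2\cS .
\ee
\end{lemma}

Let $\varphi=\log G$ and $\Phi(z)=\int_0^z\varphi$. Let $\Phi_\hbar=\Phi+O(\hbar^2)$ be the series determined by
\be
\Phi_\hbar(z+\hbar/2)-\Phi_\hbar(z-\hbar/2)=\hbar\varphi(z),\qquad\Phi_\hbar(0)=0.
\ee
Summing along the rows of $\lambda$ gives, with $\kappa=\sigma-\frac12-\frac{\theta(n-1)}2$,
\be
\log r_\lambda(\sigma)=\frac1\hbar\sum_{i=1}^n\Big[\Phi_\hbar\big(\hbar(\lambda_i+\rho_i+\kappa)\big)-\Phi_\hbar\big(\hbar(\rho_i+\kappa)\big)\Big].
\label{logr}
\ee
The part independent of $\lambda$ is $O(\hbar)$, since $\varphi(0)=0$. Lemma \ref{lem_free} therefore yields
\be
W_\sigma=\delta^{-\theta}\exp\Big(\frac1\hbar\sum_i\Phi(\hbar\cD_i)+\kappa\sum_i\varphi(\hbar\cD_i)+\hbar R\Big)\,\delta^\theta,\qquad R\in\cS .
\label{Wform}
\ee

In this form $W_\sigma$ also acts on non-symmetric polynomials. Conjugation by a monomial $y^k$ replaces $\hbar\cD_i$ by $z_i+\hbar\cD_i$, where $z_i=\hbar k_i$. Treating the $z_i$ as independent variables, the exponent in (\ref{Wform}) becomes
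\be
\frac1\hbar\sum_i\Phi(z_i)+\sum_i\varphi(z_i)(\cD_i+\kappa)+O(\hbar).
\ee
The first term is a scalar and the second generates a dilation. Hence, for any polynomial $F$,
\be
W_\sigma(y^kF)=y^k\,e^{\sum_i\Phi(\hbar k_i)/\hbar}\;\cA_\sigma F(\hbar k,\hbar),
\label{plane}
\ee
where $\cA_\sigma F(z,\hbar)\in\cR[y][[z,\hbar]]$ does not depend on $k$, and
\be
\cA_\sigma F(z,0)=\prod_iG(z_i)^\kappa\left(\frac{\delta(x)}{\delta(y)}\right)^{\theta}F(x),\qquad x_i:=y_iG(z_i).
\label{amplitude}
\ee

\subsection{The identity matrix}

In the Jack case, setting $u=m$ in $\tau_u$ amounts to taking $n=m$ and $y=1^m$ in (\ref{trace}). We need Kadell's integral \cite{Ka}. For the probability measure on $[0,1]^m$ proportional to
\be
|\Delta(x)|^\beta\prod_ix_i^{a-\theta(m-1)-1}(1-x_i)^{a'-a-\theta(m-1)-1}dx_i,
\ee
with both exponents greater than $-1$, it states that
\be
\langle P_\lambda\rangle=P_\lambda(1^m)\prod_{\square\in\lambda}\frac{a+c(\square)}{a'+c(\square)} .
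\label{kadell}
\ee
In its Laguerre limit, the domain is $[0,\infty)^m$, the power of $1-x_i$ is replaced by $e^{-x_i}$, and the denominators in (\ref{kadell}) are absent.

Suppose that $G'(0)=1$. To a formal variable $\chi$ we associate $x=e^\chi$ and the series $z=\chi+O(\chi^2)$ defined by $G(z)=x$. Then
\be
U(\chi,\chi'):=\frac{(x-x')(z-z')}{(\chi-\chi')^2}
\label{Udef}
\ee
is a power series with constant term $1$. The next lemma is also proved in Appendix \ref{app}.

\begin{lemma}
\label{lem_density}
Let $G'(0)=1$ and $\hbar=\eps^2$. There are a series $S(\chi)=\chi^2/2+O(\chi^3)$, a symmetric series $B\in\Cb[[\chi_1,\dots,\chi_m,\hbar]]$ and a unit $C\in\Cb[[\eps]]$ such that, for every symmetric polynomial $F$,
\be
(W_0F)(1^m)=C\int_{\Rb^m}F(e^{\eps X})\,|\Delta(X)|^\beta B(\eps X,\eps^2)\prod_ie^{-S(\eps X_i)/\eps^2}dX_i ,
\label{density}
\ee
the integrand being expanded in powers of $\eps$. Moreover, for some $v\in1+\chi\Cb[[\chi]]$,
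\be
B(\chi,0)=\prod_iv(\chi_i)\prod_{i<j}U(\chi_i,\chi_j)^\theta .
\label{B0}
\ee
\end{lemma}

\begin{remark}
The pair interaction is thus $|(x-x')(z-z')|^{\theta}$ to leading order. Interactions of this shape are known from the theory of disordered wires \cite{BR,Ca}.
\end{remark}

\section{Soliton sums}
\label{sec_soliton}

\subsection{Changing the couplings}

Let $\Kb\supseteq\Cb$ be a field and $\cX$ a set. Let $K:\cX^2\to\Kb$ be symmetric, with $K(x,x)=0$, and let $f:\cX^m\to\Kb^L$ be symmetric.

\begin{definition}[Soliton sum]
Take points $x_1,\dots,x_M\in\cX$, not necessarily distinct, amplitudes $\gamma_a\in\Kb$ and couplings $J_{aa'}\in\Kb$. The associated \emph{soliton sum} is
\be
Z(x,\gamma,J):=\sum_{\substack{I\subseteq\{1,\dots,M\}\\|I|=m}}\ \prod_{a\in I}\gamma_a\prod_{\substack{a,a'\in I\\a<a'}}J_{aa'}K(x_a,x_{a'})\ f(x_I)\ \in\Kb^L .
\label{soliton}
\ee
It is \emph{untwisted} if all $J_{aa'}=1$.
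\end{definition}

The following lemma is the key step. Its proof is in the spirit of the gadget reductions used in the complexity of counting \cite{Va}.

\begin{lemma}
\label{lem_gadget}
Let $\zeta\neq1$. Suppose that a polynomial $\cP$ vanishes on all soliton sums whose couplings lie in $\{1,\zeta\}$. Then $\cP$ vanishes on the linear span of the vectors $f(x)$ with $\prod_{i<j}K(x_i,x_j)\ne0$.
\end{lemma}

\begin{proof}
We first show that every soliton sum equals one with couplings in $\{1,\zeta\}$. Write $J_{aa'}=1-\lambda_{aa'}+\lambda_{aa'}\zeta$. Replace each index $a$ by copies $(a,e)$, where $e=(e_{a'})_{a'>a}$ runs over all vectors of zeros and ones. Place every copy at $x_a$, with amplitude
\be
\gamma_a\prod_{a'>a}\lambda_{aa'}^{\,e_{a'}}(1-\lambda_{aa'})^{1-e_{a'}} .
\ee
For $a<a'$, couple $(a,e)$ to every copy of $a'$ by $\zeta^{e_{a'}}$.

Since $K(x_a,x_a)=0$, a nonzero term contains at most one copy of each index. Let $I$ be the set of indices represented, and let $a\in I$. Summing over $e_{a'}$ gives the factor $J_{aa'}$ if $a'\in I$, and $1$ otherwise. We thus recover (\ref{soliton}). So $\cP$ vanishes on soliton sums with arbitrary couplings.

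Now take any finite collection of $m$-tuples of points. Set $J=1$ within each tuple and $J=0$ between different tuples. Only the tuples themselves contribute to (\ref{soliton}). By choosing the amplitudes we obtain any linear combination of the stated vectors.
\end{proof}

\subsection{Soliton limit for double Hurwitz numbers}

Fix $d$, let $m=2d+1$, and let $y_1,\dots,y_m$ be distinct prime numbers. Let $\cX$ be a union of small disjoint discs centred at the $y_i$. For $x$ in the $i$th disc and $x'$ in the $j$th, put
\be
K(x,x')=\left(\frac{x-x'}{y_i-y_j}\right)^\theta\quad(i\neq j),\qquad K(x,x')=0\quad(i=j).
\label{K1}
\ee
With $p_{-k}(x)=\sum_ix_i^{-k}$, let $f$ have the components
\be
f_{\mu\nu\sigma}(x)=\prod_{i=1}^m\Big(\frac{x_i}{y_i}\Big)^{\sigma}\,
\partial_\tb^\mu\partial_\sbf^\nu\exp\sum_k\Big(t_kp_k(x)+s_k\big(p_{-k}(y)-p_{-k}(x)\big)+\frac{kt_ks_k}\theta\Big)\Big|_{\tb=\sbf=0}.
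\label{f1}
\ee

\begin{proposition}
\label{prop_double}
Let $G$ be nonconstant. Let $\cP$ be a finite equation with constant coefficients for $\tau^{(G,\theta)}$, or for its Macdonald version, involving only $|\mu|,|\nu|\le d$. Then $\cP$ vanishes on all untwisted soliton sums formed from (\ref{K1}) and (\ref{f1}).
\end{proposition}

\begin{proof}
\emph{Step 1: derivatives in $\sbf$.} We use (\ref{trace}) with the $n=m+d$ variables $(y,y')$, where $y'=\eta\omega$, $\eta$ is a scalar and $\omega\in\Cb^d$. We have $\sbf(y,y')=\sbf(y)+\sbf(y')$, and the $p_\nu(\omega)$ with $|\nu|\le d$ are linearly independent. By Taylor's formula, the derivative $\partial_\sbf^\nu$ at $\sbf(y)$ is therefore given by a fixed linear functional $E_\nu$. This functional takes the coefficient of $\eta^{|\nu|}$ and combines its values at finitely many $\omega$ with distinct coordinates. For such $\omega$, all elements of $\cR$ are regular at $\eta=0$. In the Macdonald case $E_\nu$ acquires a factor $1+O(\hbar)$.

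\emph{Step 2: a lacunary weight.} Take
\be
w(x)=1+\sum_{a=1}^Mx^{k_a},\qquad k_a>d,
\ee
and put $k_0=0$. Expand the product in (\ref{trace}) and apply (\ref{plane}) to each term. A term containing some $(y'_j)^{k_a}$ with $a\ge1$ is $O(\eta^{d+1})$, and is annihilated by $E_\nu$. So $\partial_\tb^\mu\partial_\sbf^\nu\tau(\tb,\sbf(y),\sigma)$ equals
\be
\sum_{a_1,\dots,a_m=0}^M\ \prod_{i=1}^mC_{ia_i}\ E_\nu\,\cA_\sigma p_\mu(z_{a_1},\dots,z_{a_m},0,\dots,0,\hbar),
\label{expansion}
\ee
where $z_0=0$, $C_{i0}=1$ and
\be
z_a=\hbar k_a,\qquad C_{ia}=y_i^{k_a}e^{\Phi(\hbar k_a)/\hbar}\qquad(a\ge1).
\label{special}
\ee

\emph{Step 3: freeing the parameters.} Substitute (\ref{expansion}) into $\cP$, regarding the $C_{ia}$ and $z_a$ with $a\ge1$ as indeterminates. The result is a finite sum
\be
\sum_{e=(e_{ia})}\Pi_e(z,\hbar)\prod_{i,a}C_{ia}^{e_{ia}},\qquad \Pi_e\in\Cb[[z,\hbar]],
\ee
which vanishes under (\ref{special}) for all integers $k_a>d$.

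At each order in $\hbar$, the term indexed by $e$ is a polynomial in $k$ multiplied by the character $k\mapsto\prod_{i,a}y_i^{e_{ia}k_a}$. These characters are distinct, because the $y_i$ are distinct primes. By linear independence of exponential polynomials, each term vanishes separately. Thus $\Pi_e(\hbar k,\hbar)=0$ identically in $k$, which forces $\Pi_e=0$. So $\cP$ vanishes on (\ref{expansion}) for arbitrary $C_{ia}$ and $z_a$, and we may set $\hbar=0$.

\emph{Step 4: the limit.} Cancel the index $0$ by means of one further index $a$, with $z_a=0$ and $C_{ia}=-1$ for all $i$. Assign to each remaining index $a$ a number $i(a)\le m$, and set $C_{ia}=0$ for $i\ne i(a)$. Put $x_a=y_{i(a)}G(z_a)$.

In (\ref{amplitude}), the interaction between the first $m$ variables and $y'$ is
\be
\prod_{i,j}\Big(\frac{x_i-y_j'}{y_i-y_j'}\Big)^\theta
=\prod_i\Big(\frac{x_i}{y_i}\Big)^{\theta d}\exp\sum_k\frac{\theta p_k(y')}{k}\big(p_{-k}(y)-p_{-k}(x)\big).
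\ee
Powers of $G(z_a)$ that do not depend on $(\mu,\nu,\sigma)$ can be absorbed into $C_{i(a)a}$. Then (\ref{expansion}) at $\hbar=0$ is exactly the untwisted soliton sum.

Finally, $G-1$ is a nonzero series without constant term. A power series in the variables $x_a-y_{i(a)}$ that vanishes under our substitution is therefore zero. The identity thus holds for all points of the discs.
\end{proof}

\subsection{Soliton limit for single Hurwitz numbers}

Let $F=(F_1,\dots,F_L)$ be symmetric functions of $m$ real variables, and let $\cP$ be homogeneous of degree $\ell$. Substitute the $F_j$ into each monomial of $\cP$, using a separate set of variables for each factor, and symmetrize in all $m\ell$ variables. We call the result the \emph{kernel} $\Xi$ of $\cP$ and $F$. Whenever the integrals against a measure $\varpi$ converge,
\be
\cP\Big(\int F\,d\varpi^{\otimes m}\Big)=\int\Xi\,d\varpi^{\otimes m\ell}.
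\label{kernel}
\ee

Now let $\Kb=\Cb((\eps))$, $\cX=\Rb$, and
\be
K(X,X')=|X-X'|^\beta\,U(\eps X,\eps X')^\theta,\qquad f_\mu(X)=p_\mu(e^{\eps X_1},\dots,e^{\eps X_m}).
\label{K2}
\ee

\begin{proposition}
\label{prop_single}
Let $G'(0)=1$, and let $\cP$ be a homogeneous finite equation with constant coefficients for $\tau_u^{(G,\theta)}$. Then, for every $m$, $\cP$ vanishes on all untwisted soliton sums formed from (\ref{K2}).
\end{proposition}

\begin{proof}
Let $\Xi=\sum_j\eps^j\Xi_j(X)$ be the kernel of $\cP$ and the functions
\be
f_\mu(X)\,|\Delta(X)|^\beta B(\eps X,\eps^2).
\ee
Each $\Xi_j$ is continuous and of polynomial growth. Set $u=m$ and use (\ref{trace}), (\ref{density}) and (\ref{kernel}). By homogeneity and polarization in $w$,
\be
\int\Xi(X)\prod_{i=1}^{m\ell}w_i(e^{\eps X_i})\,e^{-S(\eps X_i)/\eps^2}dX_i=0
\ee
for all polynomials $w_i$.

Take $w_i(x)=\eps^{-k_i}(x-1)^{k_i}$, so that $w_i(e^{\eps X})=X^{k_i}+O(\eps)$. If $\Xi\ne0$, its first nonzero coefficient is orthogonal to all polynomials with respect to the Gaussian measure, which is impossible. Hence $\Xi=0$.

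Consider the terms of $\Xi_j$ in which the factors $B$ together contribute $\hbar^l$. They are positively homogeneous in $X$, of degree $\beta\ell\binom m2+j-2l$. The part with $l=0$ must therefore vanish on its own. In other words, the kernel remains zero when $B$ is replaced by (\ref{B0}). It remains to apply (\ref{kernel}) to the measure with mass $\gamma_a/v(\eps X_a)$ at each point $X_a$.
\end{proof}

\section{Classification of the integrable cases}
\label{sec_class}

\subsection{Double Hurwitz numbers}

The principal theorem follows by combining Proposition \ref{prop_double} with Lemma \ref{lem_gadget}.

\begin{theorem}
\label{thm_double}
Let $G$ be any nonconstant weight generating function, and let $\theta>0$. Then $\tau^{(G,\theta)}(\tb,\sbf,\sigma)$ satisfies a finite equation if and only if $\theta=1$. The same is true of its Macdonald version.
\end{theorem}

\begin{proof}
For $\theta=1$ the KP equation holds. Let $\theta\ne1$, and suppose there is a finite equation. The numbers $\theta$ and $1/\theta$ are not both integers, so by duality we may assume $\theta\notin\Zb$. By Lemma \ref{lem_wronskian} and Proposition \ref{prop_double}, a nonzero polynomial $\cP$ vanishes on all untwisted soliton sums formed from (\ref{K1}) and (\ref{f1}).

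Continue this identity analytically, letting $x_1,\dots,x_M$ move as distinct points of the right half-plane. There $f$ is single valued. Take a loop in which $x_a$ travels towards $x_{a'}$, encircles it once, and returns along the same path. This multiplies $K(x_a,x_{a'})$ by
\be
\zeta=e^{2\pi i\theta}\neq1
\ee
and changes nothing else. Composing such loops shows that $\cP$ vanishes on all soliton sums with couplings in $\{1,\zeta\}$. By continuity, this includes sums with coincident points. By Lemma \ref{lem_gadget}, $\cP$ vanishes on the span of the vectors $f(x)$, where $x_i$ ranges over the $i$th disc.

It remains to see that this span is all of $\Cb^L$, that is, that the functions (\ref{f1}) are linearly independent. The $m=2d+1$ functions
\be
p_{\pm1}(x),\ \dots,\ p_{\pm d}(x),\ \ \sum_i\log x_i
\ee
are local coordinates, since their Jacobian is of Vandermonde type. Up to a nonzero constant, $f_{\mu\nu\sigma}$ is $\exp(\sigma\sum_i\log x_i)$ times a polynomial in the other coordinates, whose part of highest degree is the monomial $\prod_ip_{\mu_i}\prod_jp_{-\nu_j}$. Such functions are linearly independent. Hence $\cP=0$, a contradiction.
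\end{proof}

\begin{remark}
It matters that $G$ does not depend on $\hbar$. The circular $\beta$-ensemble, which is Pfaffian for $\beta=1,4$, has an expansion (\ref{tau}) with weight $(1+z)/(1+z+(1-\theta)\hbar)$. This weight becomes constant at $\hbar=0$.
\end{remark}

\subsection{Single Hurwitz numbers and the quantum weight}

For a signed measure $\varpi$ on $\Rb$ with finite moments, put
\be
I_\mu(N,\varpi)=\int_{\Rb^N}p_\mu(x)\,|\Delta(x)|^\beta\,d\varpi^{\otimes N}.
\label{moments}
\ee
The classical determinantal and Pfaffian formulae have the following consequence, proved in Appendix \ref{app}.

\begin{lemma}
\label{lem_classical}
Let $\beta\in\{1,2,4\}$ and let $d\geq2$ be even. The vectors $(I_\mu(N,\varpi))_{|\mu|\le d}$, for all $N$ and $\varpi$, lie in a single algebraic cone of dimension at most $2d^2$.
\end{lemma}

There are $508$ partitions of weight at most $14$, and $2\cdot14^2=392$. For these three values of $\beta$ there is therefore a nonzero homogeneous equation valid for all $N$ and $\varpi$.

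\begin{theorem}
\label{thm_single}
Let $G'(0)\ne0$ and $\beta=2\theta>0$. Then $\tau_u^{(G,\theta)}(\tb)$ satisfies a finite equation if and only if either
\begin{enumerate}
\item[(i)] $\beta=2$, or
\item[(ii)] $\beta\in\{1,4\}$ and $G(z)=\dfrac{1+c_1z}{1+c_2z}$ for some $c_1,c_2\in\Cb$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Existence.} In case (i) the KP equation holds. In case (ii), dilate the variables in (\ref{kadell}) by $a'/a$. For $u=m$, and for $a$ and $a'-a$ large, the series
\be
\sum_\lambda Q_\lambda[\tb]\,P_\lambda\big|_{p_k=u}\prod_{\square\in\lambda}\frac{1+c(\square)/a}{1+c(\square)/a'}
\label{jacobi}
\ee
is then the mean of $\prod_iw(x_i)$ in a Jacobi ensemble. When $w$ is a polynomial, its derivatives are a common multiple of integrals (\ref{moments}). So it satisfies the equation supplied by Lemma \ref{lem_classical}.

The coefficients of (\ref{jacobi}) are polynomial in $u$, and rational in $1/a$ and $1/a'$ with no pole at the origin. The equation therefore holds identically in these parameters, and we may set $1/a=c_1\hbar$ and $1/a'=c_2\hbar$.

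\emph{Non-existence.} Suppose that there is an equation, but that neither (i) nor (ii) holds. By (\ref{duality}) and (\ref{threefold}), we may assume that either $\beta\notin\Zb$, or $\beta=1$ and $G$ is not fractional linear. Rescaling $\hbar$, we may also assume $G'(0)=1$.

Take $\cP\neq0$ as in Lemma \ref{lem_wronskian}, involving only $|\mu|\le d$, and let $m\ge d$. The $p_\mu$ are linearly independent polynomials in $m$ variables, and $\{e^{\eps X}:X\in\Rb\}$ is an infinite subset of $\Kb$. So the vectors $f(X)$ of (\ref{K2}), with distinct $X_i$, span $\Kb^L$. By Proposition \ref{prop_single} and Lemma \ref{lem_gadget}, we reach a contradiction once the identity $\cP(Z)=0$ is extended from untwisted sums to couplings in $\{1,\zeta\}$, for some $\zeta\ne1$. By symmetry and continuity it suffices to treat $X_1>\dots>X_M$.

\emph{The case $\beta\notin\Zb$.} Each coefficient of $\cP(Z)$ in $\eps$ is a polynomial in the $X_a$ and the $(X_a-X_{a'})^\beta$. The loops used in the proof of Theorem \ref{thm_double} give the extension, with $\zeta=e^{2\pi i\beta}$.

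\emph{The case $\beta=1$.} For $a<a'$, put
\be
R_{aa'}=(x_a-x_{a'})(z_a-z_{a'}),\qquad
\sqrt{R_{aa'}}:=(\chi_a-\chi_{a'})\,U(\chi_a,\chi_{a'})^{1/2},
\ee
in the notation of (\ref{Udef}). At $\chi=\eps X$ the square root equals $\eps K(X_a,X_{a'})$. Since $\cP$ is homogeneous, the untwisted identity is an identity in $\Cb[[\chi_1,\dots,\chi_M]]$. It is polynomial in the $\sqrt{R_{aa'}}$, with coefficients in the field
\be
\mathbf F=\Cb(x_1,z_1,\dots,x_M,z_M).
\ee
We claim that no nonempty product of distinct $R_{aa'}$ is a square in $\mathbf F$. By Kummer theory, the signs of the square roots can then be changed independently, which gives the extension with $\zeta=-1$.

The field $\mathbf F$ is the function field of $\cC^M$, where $\cC$ is the Zariski closure of the formal curve $x=G(z)$. If $\cC$ is the whole plane, the prime $z_a-z_{a'}$ divides $R_{aa'}$ exactly once and divides no other $R$. This proves the claim in that case.

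Otherwise $\cC$ is an irreducible curve, which we replace by its smooth projective model. Since $G$ is not fractional linear, one of the functions $z,x$ has degree at least two on $\cC$. Say it is $z$; the other case is symmetric. The zero divisor of $z-z'$ on $\cC\times\cC$ is reduced. It has a component $Y$ other than the diagonal, and $Y$ dominates both factors. The function $x-x'$ does not vanish identically on $Y$, because $z$ and $x$ generate the function field of $\cC$. Along the pull-back of $Y$ by the projection to the factors $a,a'$, the function $R_{aa'}$ thus has order one, and every other $R$ has order zero. This proves the claim.
\end{proof}

In particular, for $b=1$ the Pfaffian integrability of non-oriented bipartite maps, where $G=1+z$, has no analogue for any polynomial $G$ of higher degree with $G'(0)\neq0$.

Both theorems apply to $G=H_q$. For this weight the parameter $u$ can also be removed, which leaves the deformation of the $\tau$-function of \cite{HR}.

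\begin{corollary}
\label{cor_quantum}
Let $0<|q|<1$, and suppose that no positive power of $q$ lies in $\Qb(\theta)$. Then $\tau^{(H_q,\theta)}_{\rm single}(\tb)$ satisfies a finite equation if and only if $\theta=1$.
\end{corollary}

\begin{proof}
We first show that the functions $H_q(c\hbar)$, where $c$ runs over the distinct nonzero contents, are algebraically independent over $\Cb(\hbar)$. If not, take a relation $\sum_ja_jM_j=0$ with the fewest terms, where the $M_j$ are distinct monomials in these functions, $a_j\in\Cb(\hbar)$ and $a_1=1$.

Since $H_q(qz)=(1-z)H_q(z)$, the substitution $\hbar\mapsto q\hbar$ gives a relation among the same monomials. By minimality it is proportional to the first. So $a_2M_2/M_1$ is invariant under this substitution. Being meromorphic at $\hbar=0$, it is constant, and $M_2/M_1$ is rational. But the $H_q(c\hbar)$ have no zeros, and by hypothesis their infinite sets of poles are disjoint. This is a contradiction.

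Now let $\cP$ be an equation with constant coefficients for $\tau^{(H_q,\theta)}_{\rm single}$. Each coefficient in $\tb$ of this equation is a polynomial relation among the $H_q(c\hbar)$. It therefore persists when they are replaced by
\be
\Big(1+\frac c{\theta u}\Big)(1+c\hbar)^2,
\ee
an expression which, like $H_q(c\hbar)$, equals $1$ at $c=0$. By (\ref{eval}), rescaling each $t_k$ by $(\theta u)^k$ gives a finite equation for $\tau_u^{(G,\theta)}$ with $G=(1+z)^2$. Theorem \ref{thm_single} then forces $\theta=1$. The converse is the KP equation.
\end{proof}

\subsection{Matrix models}

Call a real polynomial $V$ \emph{confining} if it has positive even degree and positive leading coefficient. Let $\langle\,\cdot\,\rangle_{N,V}$ denote the mean in the ensemble (\ref{ensemble}) at $\tb=0$.

\begin{theorem}
\label{thm_ensemble}
Let $\beta>0$.
\begin{enumerate}
\item[(i)] If $\beta\in\{1,2,4\}$, there is a nonzero polynomial differential equation with constant coefficients that is satisfied by $Z_N(\tb)$ for all $N$ and all confining $V$.
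\item[(ii)] If $\beta\notin\{1,2,4\}$, there is none. More precisely, for every $d\ge1$ and all sufficiently large $N$, the set of vectors
\be
\big(\langle p_\mu\rangle_{N,V}\big)_{0<|\mu|\le d},\qquad V\ \text{confining},
\ee
has nonempty interior.
\end{enumerate}
\end{theorem}

Part (ii) also excludes equations of bounded order that depend on $N$, and equations that are real analytic rather than polynomial.

\begin{proof}
Part (i) follows from Lemma \ref{lem_classical}.

For (ii), let $\cP$ be the determinant (\ref{wronskian}) formed from the $L$ derivatives $\partial^\mu_\tb$ with $|\mu|\le d$. By Theorem \ref{thm_single}, $\cP$ does not annihilate $\tau_u^{(1+z,\theta)}$. The coefficients of this series are polynomials in $u$ and $\hbar$. So for all but finitely many $N$, the result remains nonzero at $u=N$ for suitable small $\hbar>0$.

By the Laguerre limit of (\ref{kadell}), the series is then the mean of $\prod_iw(x_i)$ in a Laguerre ensemble. By (\ref{kernel}), the kernel $\Xi$ of $\cP$ and the functions $p_\mu|\Delta|^\beta$ is not identically zero. It is therefore not orthogonal to all polynomials with respect to the Gaussian measure. Thus $\cP$ does not annihilate the formal series $Z_N(\tb)$ with $V=x^2/2$.

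Let $V=x^2/2+\eta V_1$, where $V_1$ is a generic confining polynomial of sufficiently large degree, exceeding $d+L$. The value of $\cP$ on the vector $(I_\mu(N,e^{-V}dx))$ has a nonzero asymptotic expansion as $\eta\downarrow0$, so it is nonzero for small $\eta>0$. This value is the Jacobian at the origin of the map
\be
(t_{d+1},\dots,t_{d+L})\longmapsto\big(\partial_\tb^\mu Z_N\big)_{|\mu|\le d}.
\ee
The image of this map thus contains an open set. Dividing by the component $Z_N$ gives the assertion.
\end{proof}

\begin{remark}[Scope]
The cut-and-join equations and the Virasoro constraints involve infinitely many derivatives, so they are not finite equations. The theorems also leave room for equations valid only on a special family of potentials, for equations whose order grows with $N$, and for identities that involve auxiliary functions or several values of $\beta$. For $\tau_{\rm single}$, we have not settled individual weights outside Corollary \ref{cor_quantum}, such as $G=e^z$.
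\end{remark}

\appendix

\section{Appendix: Proofs of Lemmas \ref{lem_free}, \ref{lem_density} and \ref{lem_classical}}
\label{app}

We use the following facts from \cite{Ch,He,Op}. Write $y_i=e^{\chi_i}$, so that $\cD_i=\partial/\partial\chi_i$, and let $s_{ij}$ exchange $\chi_i$ and $\chi_j$. Put
\be
\nabla_i=\cD_i+\frac\theta2\sum_{j\ne i}\coth\frac{\chi_i-\chi_j}2\,(1-s_{ij}),\qquad
T_i^\pm=\nabla_i\pm\frac\theta2\sum_{j\ne i}\operatorname{sgn}(i-j)\,s_{ij}.
\ee
For either sign, the Cherednik operators $T_i^\pm$ commute. For a symmetric polynomial $F$, the operators $F(T^+)$ and $F(T^-)$ restrict to the same differential operator $F(T)$ on symmetric functions. Its coefficients lie in $\cR$, its principal part is that of $F(\cD)$, and on Jack polynomials
\be
F(T)P_\lambda=F(\lambda+\rho)P_\lambda.
\ee

With respect to the measure $|\delta|^\beta d\chi$ on $\Rb^n$, the $s_{ij}$ are symmetric. Integration by parts shows that $\nabla_i$ is skew-symmetric; the terms that arise are integrable near $\chi_i=\chi_j$ because $\theta>0$. So the transpose of $T_i^+$ is $-T_i^-$, and on symmetric functions
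\be
F(T)^t=F(-T).
\label{transpose}
\ee

\begin{proof}[Proof of Lemma \ref{lem_free}]
In the Jack case it suffices to treat a homogeneous polynomial $F$, of degree $r$. Inside a Weyl chamber write
\be
|\delta|^\theta F(T)|\delta|^{-\theta}=F(\cD)+M,\qquad \operatorname{ord}M\le r-1 .
\ee
By (\ref{transpose}), the transpose of $M$ with respect to $d\chi$ is $(-1)^rM$. But transposition multiplies the part of order $r-1$ by $(-1)^{r-1}$. That part is therefore zero, and $\hbar^rM\in\hbar^2\cS$.

In the Macdonald case, let $\Gamma_{a,I}$ be the operator that multiplies the variables $y_i$, $i\in I$, by $a$. By \cite[VI.3--4]{Mac}, the operator
\be
\sum_{|I|=r}\frac{\Gamma_{\mathsf t,I}\delta}{\delta}\,\Gamma_{\mathsf q,I}
\ee
has eigenvalues $e_r(e^{\hbar(\lambda+\rho)})$. After conjugation by $\delta^\theta$, the coefficient of $\Gamma_{\mathsf q,I}$ becomes
\be
\frac{\Gamma_{\mathsf t,I}\delta}{\delta}\left(\frac{\Gamma_{\mathsf q,I}\delta}{\delta}\right)^{-\theta}\in1+\hbar^2\cR[[\hbar]].
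\ee
This proves the lemma for $F=e_r(e^{z_1},\dots,e^{z_n})$, and hence for $F=e_r(e^{z_1}-1,\dots,e^{z_n}-1)$. Every symmetric power series is a power series in the latter functions, and $\hbar^2\cS$ is a closed two-sided ideal of $\cS$. The general case follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_density}]
Write $G=(1+z)\tilde G$, and mark with a tilde the objects attached to $\tilde G$ at $\sigma=0$. Then $\tilde\varphi=O(z^2)$, so every term of $\tilde\Phi_\hbar$ has degree at least three in $(z,\hbar)$. Let
\be
S_0(\chi)=e^\chi-1-\chi,\qquad\Psi=\exp\Big(-\frac1\hbar\sum_iS_0(\chi_i)\Big).
\ee
Take the Laguerre limit of (\ref{kadell}) with $a=1/\hbar$, and rescale the variables by $\hbar$. It says that the mean of $P_\lambda(e^\chi)$ for the measure $\Psi|\delta|^\beta d\chi$ is $P_\lambda(1^m)\prod_\square(1+\hbar c(\square))$. Applying this to $\tilde WF$ and transposing, we get
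\be
(W_0F)(1^m)=\frac{\int F(e^\chi)\,(\tilde W^t\Psi)\,|\delta|^\beta d\chi}{\int\Psi\,|\delta|^\beta d\chi}.
\label{laguerre}
\ee
By (\ref{logr}) and (\ref{transpose}),
\be
\log\tilde W^t=\frac1\hbar\sum_i\Big[\tilde\Phi_\hbar\big(\hbar(\kappa-T_i)\big)-\tilde\Phi_\hbar\big(\hbar(\kappa+\rho_i)\big)\Big].
\ee

Eq.~(\ref{laguerre}) is obtained term by term in the expansion of $\tilde W$, each integral being expanded by Laplace's method with $\chi=\eps X$. To see that the sum converges, give $\chi$ weight one and $\hbar$ weight two. The operator $\Psi^{-1}\hbar T_i\Psi=\hbar T_i-S_0'(\chi_i)$ raises weight by at least one. Hence so does $\Psi^{-1}(\log\tilde W^t)\Psi$, and only finitely many terms contribute to each power of $\eps$.

We compute $\tilde W^t\Psi$ by the WKB method. For a parameter $r$, define $S_r(\chi)=\chi^2/2+O(\chi^3)$ by
\be
S_r'(\chi)=z,\qquad\text{where}\quad\chi=\log(1+z)+r\tilde\varphi(z).
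\ee
At $r=0$ this is the function $S_0$ above, and at $r=1$ we have $G(z)=e^\chi$. Differentiation gives
\be
\partial_rz+\tilde\varphi(z)\,\partial_\chi z=0,\qquad \partial_rS_r=-\tilde\Phi(z).
\label{HJ}
\ee
Write $(\tilde W^t)^r\Psi=B_r\exp(-\sum_iS_r(\chi_i)/\hbar)$. Then $B_0=1$ and $\partial_rB_r=\cH_rB_r$, where
\be
\cH_r=\frac1\hbar\sum_i\Big[\tilde\Phi_\hbar\big(z_i+\hbar(\kappa-T_i)\big)-\tilde\Phi(z_i)-\tilde\Phi_\hbar\big(\hbar(\kappa+\rho_i)\big)\Big].
\ee
This operator raises weight and contains no negative power of $\hbar$. So $B_r$ is a symmetric element of $\Cb[r][[\chi,\hbar]]$.

Away from the hyperplanes $\chi_i=\chi_j$, Lemma \ref{lem_free} allows us to compute $\cH_r$ at $\hbar=0$ as for free particles:
\be
|\delta|^\theta\,\cH_r\big|_{\hbar=0}\,|\delta|^{-\theta}=\sum_i\big(-\tilde\varphi(z_i)\,\cD_i+h_r(\chi_i)\big),
\ee
where $h_r=\kappa\tilde\varphi(z)-\frac12\tilde\varphi'(z)\,\partial_\chi z$ is a series in one variable. By (\ref{HJ}), the $z_i$ are constant along the characteristics of the resulting transport equation. Therefore
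\be
B_1(\chi,0)=\left(\frac{\delta(1+z)}{\delta(e^\chi)}\right)^{\theta}\prod_iv_1(\chi_i),\qquad v_1(0)=1 .
\ee
Now put $S=S_1$ and $B=B_1\cdot(\delta(e^\chi)/\Delta(\chi))^\beta$. Then (\ref{laguerre}) becomes (\ref{density}). Up to a product of one-variable factors, $B(\chi,0)$ equals $(\Delta(x)\Delta(z)/\Delta(\chi)^2)^\theta$, which is (\ref{B0}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_classical}]
If $\varpi$ is supported away from $0$, let $\varpi'$ be $|x|^{-\beta}\varpi$ together with an atom of mass $\Lambda$ at $0$. Then
\be
I_\mu(N+1,\varpi')=\Lambda(N+1)\,I_\mu(N,\varpi)+O(1)\qquad(\Lambda\to\infty).
\ee
A general $\varpi$ is a limit of such measures. Since algebraic cones are closed, we may assume that $N$ is even and $N\ge d$.

Let $\beta=1$, and pass from the $p_\mu$ to the basis of Schur functions $s_\lambda$. Put $l_i=\lambda_i+N-i$. De Bruijn's formula \cite{dB} gives
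\be
\int s_\lambda\,|\Delta|\,d\varpi^{\otimes N}=N!\,\operatorname{Pf}\big(A_{l_il_j}\big),\qquad
A_{ll'}=\iint\operatorname{sgn}(x-x')\,x^l{x'}^{l'}\,d\varpi(x)\,d\varpi(x').
\ee
For $|\lambda|\le d$, the $l_i$ consist of $0,\dots,N-d-1$, together with $d$ of the $2d$ numbers $N-d,\dots,N+d-1$. Take the Schur complement of the common block, passing to a limit if that block is singular. Up to a common factor, these Pfaffians are then the principal $d\times d$ Pfaffians of one skew-symmetric $2d\times2d$ matrix. They lie in a cone that is independent of $N$ and has dimension at most $d(2d-1)+1\leq2d^2$.

For $\beta=4$, use the basis $s_\lambda(x_1,x_1,\dots,x_N,x_N)$. De Bruijn's second formula gives, up to a constant, a Pfaffian of size $2N$, with $l_i=\lambda_i+2N-i$ and $A_{ll'}=(l-l')\int x^{l+l'-1}d\varpi$. The same reduction applies.

For $\beta=2$, Andr\'eief's identity gives
\be
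\int s_\lambda\,\Delta^2\,d\varpi^{\otimes N}=N!\,\det\Big(\int x^{l_i+N-j}d\varpi\Big)_{1\le i,j\le N},\qquad l_i=\lambda_i+N-i.
\ee
Eliminating the $N-d$ common rows leaves the maximal minors of one $2d\times d$ matrix.
\end{proof}

\end{document}
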